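\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem*{mainTheorem}{Main Theorem}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}

\numberwithin{equation}{section}

\title{An elementary proof of the minimax rate of\\ total variation multiscale estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Del \'Alamo and Munk showed that, in mildly ill-posed linear inverse problems, minimizing the total variation under a constraint on vaguelette coefficients recovers bounded functions of bounded variation at the minimax rate, up to logarithms, in every dimension and every $L^q$-risk with $1\leq q<\infty$. Their proof rests on a sharp interpolation inequality of Cohen, Dahmen, Daubechies and DeVore. We give a short self-contained proof that needs no interpolation theorem and no Besov space. At each point we compare the error with its wavelet projection at a scale dictated by the size of the error at that point, and then we integrate. This is the easy, weak-type step of an argument of Ledoux, and it turns out to be all that the theorem requires. A single computation covers all dimensions and all exponents, and the quantities that appear in it also give the lower bound. In dimension one the logarithmic factor improves from $(\log n)^2$ to $\log n$.
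\end{abstract}

\begin{center}
\textbf{Keywords } Inverse problems \ \ Minimax estimation \ \ Total variation \ \ Level sets \ \ Wavelet-vaguelette
\end{center}

\tableofcontents

\section{Introduction}

Let $T:L^2(\Rd)\rightarrow L^2(\M)$ be a bounded linear operator. We wish to recover a real function $f$, supported in the cube $Q=[0,1]^d$, from the data
\begin{equation}
dY(x)=Tf(x)\,dx+\frac{\sigma}{\sqrt{n}}\,dW(x),\qquad x\in\M,\label{model}
\end{equation}
where $dW$ is Gaussian white noise on $L^2(\M)$ and $\sigma>0$ is known. Thus for each $u\in L^2(\M)$ we observe $\langle u,dY\rangle$, which differs from $\langle u,Tf\rangle$ by a centered normal variable of variance $\sigma^2\|u\|_{L^2}^2/n$. The unknown is allowed to have jumps, and its regularity is measured as follows.

\begin{definition}[Bounded variation]
A function $g\in L^1(\Rd)$ belongs to $BV$ if
\begin{equation}
|g|_{BV}:=\sup\bigg\{\int_{\Rd}g\,\dive h\,dx\ \bigg|\ h\in C^1_c(\Rd;\Rd),\ \|h\|_{L^\infty}\leq1\bigg\}<\infty.\label{defBV}
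\end{equation}
\end{definition}

\cite{AM} constructed a nearly minimax estimator for this problem in every dimension. The purpose of this paper is to prove their theorem by elementary means.

\subsection{Multiscale total variation estimation}

Suppose that $T^*$ maps a bounded family $\{u_{j,k,e}\}$, the \emph{vaguelettes}, to the rescaled wavelets $2^{-j\beta}\psi_{j,k,e}$. The number $\beta\geq0$ is the degree of ill-posedness. Testing the data against the vaguelettes gives noisy wavelet coefficients of $f$. The estimator $\hat f_n$ of \cite{AM} is a function of least total variation among those that are supported in $Q$, are bounded by $\log n$, and fit the first $\asymp n$ of these observations to within a threshold $\gamma_n\asymp\sqrt{(\log n)/n}$ (see Definition~\ref{def:est}).

With high probability $f$ is one of the competitors. We then know three things about the error $g=\hat f_n-f$: its supremum is $O(\log n)$, its total variation is $O(1)$, and its wavelet coefficients at each constrained level $j$ are $O(2^{j\beta}\gamma_n)$. The whole difficulty is to turn these into a bound for $\|g\|_{L^q}$.

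\subsection{Main result}

For $L>0$ and $q\in[1,\infty)$, put
\begin{align*}
BV_L&:=\big\{g\in BV\ \big|\ |g|_{BV}\leq L,\ \|g\|_{L^\infty}\leq L,\ \supp g\subseteq Q\big\},\\
\vartheta_{q,\beta}&:=\min\bigg\{\frac{1}{d+2\beta+2},\ \frac{1}{q\,(d+2\beta)}\bigg\}.
\end{align*}
The precise form of the following statement is given in Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\begin{mainTheorem}[Informal]
Let $d\in\mathbb N$ and let $T$ have a wavelet-vaguelette decomposition with degree of ill-posedness $\beta\geq0$. If the constant in the threshold $\gamma_n$ is large enough, then for all $q\in[1,\infty)$ and all large $n$,
\begin{equation*}
c\,n^{-\vartheta_{q,\beta}}\leq\inf_{\tilde f}\sup_{f\in BV_L}\E\|\tilde f-f\|_{L^q}\leq\sup_{f\in BV_L}\E\|\hat f_n-f\|_{L^q}\leq C\,n^{-\vartheta_{q,\beta}}\log n,
\end{equation*}
where the infimum is over all estimators, and $c,C>0$ depend neither on $n$ nor on $q$.
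\end{mainTheorem}

This contains the Main Theorem of \cite{AM}, in which the logarithmic factor is $(\log n)^{3-\min\{d,2\}}$.

The idea of the proof is as follows; we ignore logarithms for the moment. The constraint forces the projection $P_jg$ of the error onto the levels up to $j$ to be uniformly smaller than $\tau_j=2^{j(d/2+\beta)}n^{-1/2}$. Wherever $|g|$ is a few times $\tau_j$, it is therefore comparable to $|g-P_jg|$. The integral of $|g-P_jg|$ is $O(2^{-j})$, because $g$ has bounded variation. Hence these points contribute $O(2^{-j}\tau_j^{q-1})$ to $\int|g|^q$. The contributions form a geometric sequence in $j$, and the two ends of the relevant range of $j$ produce the two terms in $\vartheta_{q,\beta}$. Conversely, bumps of width $2^{-j}$ and height $\tau_j$ have signs that the data cannot determine, and as many of them as $BV_L$ can hold cause a loss of the same order.

\subsection{Related work}

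The wavelet-vaguelette decomposition is due to \cite{Donoho}. The analysis of constrained estimators through an inequality between the loss, the penalty and the constraint goes back to \cite{Nemirovski}. It was carried out for $BV$ by \cite{ALM} when $T$ is the identity, and by \cite{AM} for the present model. The step from the definition of $\hat f_n$ to the three properties of the error is taken from these two papers.

From there, \cite{AM} proceed through Theorem~1.5 of \cite{CDDD}, which depends on a fine analysis of the wavelet coefficients of $BV$ functions. It bounds the error in $B^0_{q^*,q^*}$, where $q^*=1+2/(d+2\beta)$. To reach $L^{q^*}$ they use Triebel--Lizorkin embeddings if $q^*\leq2$, and a separate argument with the Riesz--Thorin theorem if $q^*>2$. The other exponents are then deduced from $q^*$. Here all of this is replaced by the pointwise inequality~\eqref{pointwise}.

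The closest source for our method is \cite{Ledoux}, who gave a direct proof of inequalities that bound an $L^q$ norm by a gradient norm and a Besov norm of negative order; see also \cite{CintiOtto}. He first obtains a weak-type estimate, by comparing a function with its heat regularization at a time adapted to the level under consideration. He then upgrades it to a strong estimate by truncation. \emph{The idea of adapting the scale to the level is borrowed from that proof.} One could shorten the argument of \cite{AM} by inserting Ledoux's theorem, but one would still need the truncation step, the equivalence of the heat and wavelet descriptions of the Besov norm, and a bound on the unconstrained coefficients. Our observation is that all three can be omitted. Only $O(\log n)$ levels matter, so the weak-type estimates may simply be added, and the logarithm in the theorem pays for the sum. Moreover, these levels involve only the coefficients that the estimator constrains. For Tikhonov estimators with a $BV$ penalty, \cite{MillerHohage} obtain rates by a different route, based on real interpolation.

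The two wavelet estimates in Lemma~\ref{lem:proj} are classical Bernstein and Jackson inequalities \citep{Cohen}; we include their short proofs. The lower bound uses the method of \cite{Assouad} with wavelet alternatives, as do \cite{ALM} and \cite{AM}. We treat both regimes with one construction, and reduce the loss to $L^1$, where it is additive.

\subsection*{\em Organization of the paper}

Section~\ref{sect:results} contains the setting, the two theorems and their proofs. The deterministic inequality behind the upper bound is proved in Section~\ref{sect:aux}.

\section{Results}\label{sect:results}

\subsection{Notation}\label{sect:notation}

\textit{Basic notation.} Throughout, $n\geq2$ and $q\in[1,\infty)$. The letters $c,C$ stand for positive constants, possibly different at each occurrence. They may depend on $d$, $\beta$, $L$, $\sigma$, the wavelet basis and the constants $\kappa,c_2,c_3$ below, but not on $n$, $q$, $j$ or the functions being estimated. We write $x\asymp y$ for $cy\leq x\leq Cy$, and $|U|$ for the Lebesgue measure of a set $U$.

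\medskip
\textit{Wavelet bases.} We fix an orthonormal basis of $L^2(\Rd)$ of tensor product Daubechies wavelets \citep{Daubechies},
\begin{equation*}
\psi_{j,k,e}(x)=2^{jd/2}\psi_e(2^jx-k),\qquad j\geq0,\ k\in\Zd,\ e\in\{0,1\}^d,\quad e\neq0\text{ if }j\geq1.
\end{equation*}
The $i$-th factor of $\psi_e$ is the mother wavelet if $e_i=1$ and the father wavelet if $e_i=0$. We only require that both are $C^1$ with compact support, and that the mother wavelet has integral zero. Let $\Omega$ be the set of indices $\omega=(j,k,e)$ for which $\supp\psi_\omega$ meets $(0,1)^d$. The other coefficients of a function supported in $Q$ vanish. Let $J_n$ be an integer with $n\leq2^{dJ_n}\leq2^dn$, and set\footnote{\cite{AM} write the cut-off as $\lceil d^{-1}\log n\rceil$. Their count $\#\Omega_n\asymp n$ shows that this logarithm is to base two. In this paper $\log$ is the natural logarithm.}
\begin{equation*}
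\Omega_n:=\{(j,k,e)\in\Omega\ |\ j\leq J_n\}.
\end{equation*}
Each level $j$ contributes $\asymp2^{jd}$ indices, so $\#\Omega_n\asymp n$.

\medskip
\textit{Scales.} Put $a:=d/2+\beta$ and
\begin{equation*}
\tau_j:=\frac{2^{ja}}{\sqrt n},\qquad r_j:=2^{-j/q}\,\tau_j^{1-1/q},\qquad m:=\bigg\lfloor\frac{\log_2n}{2a+2}\bigg\rfloor,\qquad J:=\bigg\lfloor\frac{\log_2n}{2a}\bigg\rfloor.
\end{equation*}
Since $2a\geq d$, we have $0\leq m\leq J\leq J_n$ and $J+1\leq3\log n$. By the choice of $m$ and $J$,
\begin{equation}
2^{-a-1}<2^m\tau_m\leq1,\qquad\tau_J\leq1<\tau_{J+1}=2^a\tau_J.\label{ends}
\end{equation}
Hence $\tau_m\leq r_m\asymp2^{-m}\asymp n^{-1/(2a+2)}$ and $r_J\asymp2^{-J/q}\asymp n^{-1/(2aq)}$. The sequence $(r_j)$ is geometric, so
\begin{equation}
\max_{m\leq j\leq J}r_j=\max\{r_m,r_J\}\asymp n^{-\vartheta_{q,\beta}}.\label{rate}
\end{equation}

\subsection{Main results}

\begin{assumption}\label{ass}
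There are $\beta\geq0$, $c_2>0$ and functions $u_{j,k,e}\in L^2(\M)$ such that
\begin{equation*}
T^*u_{j,k,e}=2^{-j\beta}\psi_{j,k,e}\quad\text{and}\quad\|u_{j,k,e}\|_{L^2}\leq c_2\qquad\text{for all }(j,k,e)\in\Omega.
\end{equation*}
\end{assumption}

This is part of Assumption~1 in \cite{AM}. We do not need their lower bound on $\|u_{j,k,e}\|_{L^2}$, nor their condition that the regularity of the wavelets exceed $d/2+\beta$.

\begin{definition}[\citealp{AM}]\label{def:est}
For $\kappa>0$, let
\begin{equation*}
\gamma_n:=\kappa\,c_2\,\sigma\sqrt{\frac{2\log\#\Omega_n}{n}},\qquad\mathcal F_n:=\big\{g\in BV\ \big|\ \|g\|_{L^\infty}\leq\log n,\ \supp g\subseteq Q\big\}.
\end{equation*}
The \emph{multiscale total variation estimator} is any measurable choice of
\begin{equation}
\hat f_n\in\underset{g\in\mathcal F_n}{\operatorname{argmin}}\ |g|_{BV}\quad\text{subject to}\quad\max_{\omega\in\Omega_n}\big|\langle u_\omega,Tg\rangle-\langle u_\omega,dY\rangle\big|\leq\gamma_n,\label{est}
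\end{equation}
with $\hat f_n:=0$ if no function is feasible.
\end{definition}

When the feasible set is nonempty, the minimum is attained, by the compactness and lower semicontinuity theorems for $BV$ \citep[Section~5.2]{Evans}.

\begin{theorem}\label{thm:upper}
Let $d\in\mathbb N$ and $L>0$, let $T$ satisfy Assumption~\ref{ass}, and let $n\geq\max\{2,e^L\}$.
\begin{itemize}
\item[a)] If $\kappa>1$, then on an event of probability at least $1-(\#\Omega_n)^{1-\kappa^2}$ we have
\begin{equation*}
\|\hat f_n-f\|_{L^q}\leq C\,n^{-\vartheta_{q,\beta}}\log n\qquad\text{for all }f\in BV_L\text{ and }q\in[1,\infty).
\end{equation*}
\item[b)] If $\kappa^2\geq1+1/(d+2\beta+2)$, then for all $q\in[1,\infty)$,
\begin{equation*}
\sup_{f\in BV_L}\E\|\hat f_n-f\|_{L^q}\leq C\,n^{-\vartheta_{q,\beta}}\log n.
\end{equation*}
\end{itemize}
\end{theorem}

For the lower bound we suppose, as \cite{AM} do, that for some $c_3>0$
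\begin{equation}
\|T\psi_{j,k,e}\|_{L^2}\leq c_3\,2^{-j\beta}\qquad\text{for all }(j,k,e)\in\Omega.\label{smoothing}
\end{equation}
In a wavelet-vaguelette decomposition the functions $2^{j\beta}T\psi_{j,k,e}$ are bounded in $L^2$ by definition, so~\eqref{smoothing} holds.

\begin{theorem}\label{thm:lower}
Let $d\in\mathbb N$ and $L>0$, and let $T$ satisfy Assumption~\ref{ass} and~\eqref{smoothing}. Then every estimator $\tilde f$ in the model~\eqref{model} satisfies, for all $n\geq2$ and $q\in[1,\infty)$,
\begin{equation*}
\sup_{f\in BV_L}\E\|\tilde f-f\|_{L^q}\geq c\,n^{-\vartheta_{q,\beta}}.
\end{equation*}
\end{theorem}

\subsection{Proofs of the main theorems}

\subsubsection{Proof of Theorem~\ref{thm:upper}}

We use the following inequality, which is proved in Section~\ref{sect:aux}.

\begin{proposition}\label{prop}
For every $g\in BV\cap L^\infty$ supported in $Q$,
\begin{equation}
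\|g\|_{L^q}\leq C\,n^{-\vartheta_{q,\beta}}\Big(\|g\|_{L^\infty}+|g|_{BV}\log n+\sqrt n\max_{(j,k,e)\in\Omega_n}2^{-j\beta}|\langle\psi_{j,k,e},g\rangle|\Big).\label{key}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\mathcal A_n$ be the event that $\sigma n^{-1/2}|\langle u_\omega,dW\rangle|\leq\gamma_n$ for all $\omega\in\Omega_n$. A standard normal variable $Z$ satisfies $\PP(|Z|>t)\leq e^{-t^2/2}$, so the union bound gives $\PP(\mathcal A_n^c)\leq(\#\Omega_n)^{1-\kappa^2}$.

Let $f\in BV_L$ and $g:=\hat f_n-f$. Since $L\leq\log n$, we always have $\|g\|_{L^\infty}\leq2\log n$. On $\mathcal A_n$ the function $f$ is feasible in~\eqref{est}. Therefore $|\hat f_n|_{BV}\leq|f|_{BV}$, whence $|g|_{BV}\leq2L$. Also, as both $f$ and $\hat f_n$ satisfy the constraint,
\begin{equation*}
2^{-j\beta}|\langle\psi_{j,k,e},g\rangle|=|\langle u_{j,k,e},Tg\rangle|\leq2\gamma_n\leq C\,\frac{\log n}{\sqrt n}\qquad\text{for }(j,k,e)\in\Omega_n.
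\end{equation*}
So on $\mathcal A_n$ each term in the bracket in~\eqref{key} is at most $C\log n$, which proves a).

Under the hypothesis of b), $\PP(\mathcal A_n^c)\leq Cn^{-1/(d+2\beta+2)}\leq Cn^{-\vartheta_{q,\beta}}$. On $\mathcal A_n^c$ we use $\|g\|_{L^q}\leq\|g\|_{L^\infty}\leq2\log n$. Together with a), this proves b).
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $\psi:=\psi_{(1,\ldots,1)}$. Its support lies in a cube with integer vertices, of side $S$ say. Let $n_0$ be such that $2^m\geq S$ for $n\geq n_0$, and assume first that $n\geq n_0$. By~\eqref{rate}, it suffices to bound the maximal risk from below by $c\,r_j$ for each $j\in\{m,\ldots,J\}$.

\medskip
\textbf{Alternatives.} The cube $Q$ contains $\lfloor2^j/S\rfloor^d$ cubes of side $S2^{-j}$ with disjoint interiors, each supporting a function $\psi(2^j\cdot-k)$ with $k\in\Zd$. We keep
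\begin{equation*}
N:=\min\big\{\lfloor2^j/S\rfloor^d,\ \lfloor2^{j(d-1)}/\tau_j\rfloor\big\}
\end{equation*}
of them, say $I_1,\ldots,I_N$, with positions $k_1,\ldots,k_N$ and union $U$. By~\eqref{ends} we have $1\leq2^{j(d-1)}/\tau_j\leq2^{a+1}2^{jd}$. Hence $N\asymp2^{j(d-1)}/\tau_j$ and $|U|\asymp2^{-j}/\tau_j$. With $\delta:=L/(1+\|\psi\|_{L^\infty}+\|\nabla\psi\|_{L^1})$, set
\begin{equation*}
b_i:=\delta\,\tau_j\,\psi(2^j\cdot-k_i),\qquad f_\epsilon:=\sum_{i=1}^N\epsilon_ib_i,\qquad\epsilon\in\{-1,1\}^N.
\end{equation*}
Then $f_\epsilon\in BV_L$, because $\tau_j\leq1$ and $|f_\epsilon|_{BV}\leq N\delta\tau_j2^{-j(d-1)}\|\nabla\psi\|_{L^1}\leq L$. Moreover,~\eqref{smoothing} gives $\|Tb_i\|_{L^2}\leq c_3\delta\tau_j2^{-ja}=c_3\delta/\sqrt n$.

\medskip
\textbf{Error on one cube.} Let $\PP_\epsilon$ be the law of the data when $f=f_\epsilon$, and let $\epsilon'$ differ from $\epsilon$ only in the $i$-th sign. By the Cameron--Martin formula \citep[Section~6.1.1]{GineNickl}, $d\PP_{\epsilon'}/d\PP_\epsilon=\exp(\rho Z-\rho^2/2)$, where $Z$ is standard normal under $\PP_\epsilon$ and
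\begin{equation*}
\rho=2\sqrt n\,\|Tb_i\|_{L^2}/\sigma\leq2c_3\delta/\sigma.
\end{equation*}
On $\{Z\geq0\}$, which has $\PP_\epsilon$-probability $1/2$, this density is at least $e^{-\rho^2/2}$. The errors $X_{\epsilon,i}:=\|\tilde f-f_\epsilon\|_{L^1(I_i)}$ satisfy $X_{\epsilon,i}+X_{\epsilon',i}\geq2\|b_i\|_{L^1}$. Consequently,
\begin{equation*}
\E_\epsilon X_{\epsilon,i}+\E_{\epsilon'}X_{\epsilon',i}\geq e^{-\rho^2/2}\,\E_\epsilon\big[(X_{\epsilon,i}+X_{\epsilon',i})\mathbf 1_{\{Z\geq0\}}\big]\geq e^{-\rho^2/2}\|b_i\|_{L^1}\geq c\,\tau_j|I_i|.
\end{equation*}

\textbf{Conclusion.} Averaging over $\epsilon$ and summing over $i$, we find an $\epsilon$ for which $\E_\epsilon\|\tilde f-f_\epsilon\|_{L^1(U)}\geq c\,\tau_j|U|$. By H\"older's inequality,
\begin{equation*}
\E_\epsilon\|\tilde f-f_\epsilon\|_{L^q}\geq|U|^{1/q-1}\,\E_\epsilon\|\tilde f-f_\epsilon\|_{L^1(U)}\geq c\,\tau_j|U|^{1/q}\geq c\,r_j.
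\end{equation*}
For $n<n_0$ we use the alternatives built for $n_0$. Since $\rho$ only decreases, the maximal risk is at least $c\,n_0^{-\vartheta_{q,\beta}}\geq c\,n_0^{-1/3}$, which is a positive constant.
\end{proof}

\begin{remark}
\cite{AM} also point out that the lower bound holds over the bounded functions in a ball of $B^1_{1,1}$. The same proof shows this, since the wavelet norm of $f_\epsilon$ in that space is $2^{j(1-d/2)}\sum_{k,e}|\langle\psi_{j,k,e},f_\epsilon\rangle|=N\delta\tau_j2^{-j(d-1)}\leq L$.
\end{remark}

\subsection{Examples}

For the identity operator one may take $u_\omega=\psi_\omega$ and $\beta=0$. When $d=1$, Theorem~\ref{thm:upper} then gives the rate $n^{-1/3}\log n$ for $q\leq3$ and $n^{-1/q}\log n$ for $q>3$, one logarithm less than in \cite{AM}. Vaguelettes for convolution operators and for the Radon transform are described in Section~2.4 of that paper. The planar Radon transform, for instance, has $\beta=1/2$, which corresponds to the exponent $\min\{1/5,1/(3q)\}$.

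\section{Auxiliary analytical results}\label{sect:aux}

It remains to prove Proposition~\ref{prop}. For $g\in L^2$ supported in $Q$ and $j\geq0$, let
\begin{equation*}
P_jg:=\sum_{l=0}^{j}\sum_{k,e}\langle\psi_{l,k,e},g\rangle\,\psi_{l,k,e}.
\end{equation*}

\begin{lemma}\label{lem:proj}
If $g\in BV\cap L^\infty$ is supported in $Q$, then for all $j\geq0$,
\begin{align*}
(i)&\quad\|P_jg\|_{L^\infty}\leq C\sum_{l=0}^j2^{ld/2}\max_{k,e}|\langle\psi_{l,k,e},g\rangle|,\\
(ii)&\quad\|g-P_jg\|_{L^1(Q)}\leq C\,2^{-j}\,|g|_{BV}.
\end{align*}
\end{lemma}

\begin{proof}
The integer translates of a compact set have bounded overlap, which gives $(i)$.

For $(ii)$, fix $l\geq1$ and $e\neq0$, and choose $i$ with $e_i=1$. The mother wavelet has integral zero, so $\psi_e=\partial_i\Psi$ for some $\Psi\in C^1_c(\Rd)$. Let $s_k\in\{-1,0,1\}$ be the sign of $\langle\psi_{l,k,e},g\rangle$; only finitely many $s_k$ are nonzero. Let $h$ be the vector field whose only nonzero component is
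\begin{equation*}
h_i(x)=2^{l(d/2-1)}\sum_ks_k\Psi(2^lx-k).
\end{equation*}
Then $\dive h=\sum_ks_k\psi_{l,k,e}$, and $\|h\|_{L^\infty}\leq C2^{l(d/2-1)}$ by bounded overlap. The definition~\eqref{defBV} now yields
\begin{equation*}
\sum_k|\langle\psi_{l,k,e},g\rangle|=\int g\,\dive h\,dx\leq C\,2^{l(d/2-1)}\,|g|_{BV}.
\end{equation*}
Multiply by $\|\psi_{l,k,e}\|_{L^1}=2^{-ld/2}\|\psi_e\|_{L^1}$ and sum over $e$ and $l>j$. This proves $(ii)$, because the wavelet series of $g$ converges in $L^2$, hence in $L^1(Q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
By homogeneity we may assume that the bracket in~\eqref{key} equals one. Then $|g|\leq1$ and $|g|_{BV}\leq1/\log n$, and $2^{ld/2}|\langle\psi_{l,k,e},g\rangle|\leq\tau_l$ whenever $l\leq J_n$. Since $\tau_l$ grows geometrically and $J\leq J_n$, Lemma~\ref{lem:proj} provides a constant $A\geq1$ such that
\begin{equation}
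\|P_jg\|_{L^\infty}\leq A\,\tau_j,\qquad\|g-P_jg\|_{L^1(Q)}\leq\frac{A\,2^{-j}}{\log n}\qquad\text{for }0\leq j\leq J.\label{two}
\end{equation}

Let $x\in Q$. By~\eqref{ends}, $|g(x)|\leq1<2A\tau_{J+1}$. So either $|g(x)|\leq2A\tau_m$, or
\begin{equation*}
2A\tau_j<|g(x)|\leq2A\tau_{j+1}\qquad\text{for some }j\in\{m,\ldots,J\}.
\end{equation*}
In the second case $|P_jg(x)|\leq|g(x)|/2$, and therefore $|g(x)|\leq2\,|g(x)-P_jg(x)|$. In both cases,
\begin{equation}
|g(x)|^q\leq(2A\tau_m)^q+2\sum_{j=m}^J(2A\tau_{j+1})^{q-1}\,|g(x)-P_jg(x)|.\label{pointwise}
\end{equation}
Integrate over $Q$ and apply~\eqref{two}. As $\tau_m\leq r_m$ and $2^{-j}\tau_j^{q-1}=r_j^q$, and the sum has at most $3\log n$ terms, we obtain
\begin{equation*}
\|g\|_{L^q}^q\leq(2^{a+1}A)^q\bigg(r_m^q+\frac{1}{\log n}\sum_{j=m}^Jr_j^q\bigg)\leq4\,\Big(2^{a+1}A\max_{m\leq j\leq J}r_j\Big)^q.
\end{equation*}
Taking $q$-th roots and using~\eqref{rate} finishes the proof.
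\end{proof}

\end{document}
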